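\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}

\title{On self-injective completions of Leavitt path algebras and their flow of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A positive eigenvector of a row-finite graph $E$, with eigenvalue $\lambda>1$, defines a metric on unital corners of the Leavitt path algebra $L_K(E)$ over any field $K$. The completion is shown to be von Neumann regular and right self-injective. An algebraic Radon--Nikodym theorem is proved and is used to show that this completion, as an abstract ring, determines a flow of weights. In the ergodic type III case a complete classification follows: two completions are isomorphic as rings if and only if the corresponding von Neumann factors are isomorphic. For a finite strongly connected graph with Perron eigenvalue $\lambda>1$ and period $p$, the complete invariant is $\lambda^p$. In particular, Powers' theorem holds over every field: there is a continuum of pairwise non-isomorphic simple regular right self-injective rings of type III with center $K$, in each of which all non-zero idempotents are equivalent.
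\end{abstract}

\section{Introduction and Preliminaries}

Regular right self-injective rings, like von Neumann algebras, are divided into types I, II and III (\cite{G}, \cite{GB}). In type II the analogy goes a long way. For instance, extending work of von Neumann and Halperin, Ara and Claramunt \cite{AC} proved that the completion of an ultramatricial algebra with respect to a non-discrete extremal pseudo-rank function depends only on the field. For von Neumann algebras of type III the picture is much richer. Powers \cite{P} found a continuum of non-isomorphic factors, Connes and Takesaki \cite{CT} attached to every factor its flow of weights, and Krieger \cite{Kr} classified the factors of ergodic transformations by this flow. These results depend on an involution and on Hilbert space methods. To our knowledge they have had no counterpart for regular rings. The dimension theory of \cite{GB} cannot provide one, since it does not distinguish rings in which all non-zero idempotents are equivalent.

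In this paper we obtain such a counterpart, starting from Leavitt path algebras. Every Leavitt path algebra $L$ is graded regular \cite{H}. Hazrat and Rangaswamy \cite{HR} showed that $L$ can be graded self-injective only by being graded semisimple, and a theory of types for graded self-injective rings was developed in \cite{HRS}. To leave type I one must therefore enlarge $L$, and one would like to know how much of the graph a self-injective enlargement remembers. It was also shown in \cite{HR} that the Chen module \cite{C} of an infinite path is graded exactly when the path is irrational. These graded irreducible representations form a measured family. We show that, in the ergodic type III case, a natural enlargement of $L$ remembers exactly this family, up to orbit equivalence.

In Section 2 we consider any $\mathbb{Z}$-graded regular algebra $A$ with a rank function on $A_0$ which the grading scales by a number $\lambda>1$. We measure an element $a$ by the least rank of an idempotent $e\in A_0$ with $ae=a$, and we prove that the completion $\widehat{A}$ is regular and right self-injective (Theorem \ref{selfinj}). Sections 3 and 4 contain the main result, Theorem \ref{main}: an arbitrary ring isomorphism between two such completions induces an isomorphism of their flows of weights. The isomorphism is not assumed to respect degrees, ranks or scalars.

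We then turn to graphs. Together with Krieger's theorem, the main result shows that, for ergodic weighted graphs of type III, the completions are isomorphic as rings if and only if the associated von Neumann factors are isomorphic (Theorem \ref{classification}). This is an analogue for factors, valid in both directions, of the isomorphism conjecture of Abrams and Tomforde \cite{AT}. For finite strongly connected graphs the classification reduces to a single real number (Theorem \ref{finite}). By comparison, Bilich and Dor-On \cite{BD} showed that the uncompleted graded algebra remembers the whole conjugacy class of the edge shift. The algebraic form of Powers' theorem is Corollary \ref{powers}.

Several ideas are borrowed from elsewhere. Power series were used in \cite{AB} to embed Leavitt path algebras in regular rings. Proposition \ref{beurling} is modelled on Beurling's description of invariant subspaces. The Hellinger sums of Section 3 come from Kakutani \cite{Ka}. Recovering the flow from approximate comparisons of weights is in the spirit of Haagerup and St\o rmer \cite{HS}. We point out that the completion depends on the grading, so our results give no invariant of $L$ as an ungraded algebra.

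\bigskip

We follow \cite{AAS} for Leavitt path algebras and \cite{G} for regular rings. Two idempotents are \textit{equivalent} if they generate isomorphic right ideals. A \textit{rank function} on a regular ring is a map $\rk$ into $[0,1]$ which vanishes only at $0$, is additive on orthogonal idempotents, and satisfies $\rk(1)=1$ and $\rk(ab)\leq\rk(a),\rk(b)$. The completion $M$ in the metric $\rk(a-b)$ is regular and right and left self-injective. We shall use the following standard facts (\cite{G}, Chapters 9, 19 and 21).

(M1) A right ideal of $M$ is essential if and only if it contains idempotents of rank arbitrarily close to $1$.

(M2) For idempotents $f_1,f_2,\ldots$ there is an idempotent $f$ with $\bigcap f_kM=fM$ and $\rk(1-f)\leq\sum\rk(1-f_k)$.

(M3) A finitely generated nonsingular $M$-module is a finite direct sum of modules $e_iM$, and has dimension $\sum\rk(e_i)$. Taking suprema extends $\dim$ to all nonsingular modules. It is monotone, additive on direct sums and unchanged by essential extensions.

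In a $\mathbb{Z}$-graded ring $A$, a \textit{homogeneous pair of degree} $n$ consists of $z\in A_n$ and $z^+\in A_{-n}$ with $zz^+z=z$ and $z^+zz^+=z^+$. The ring is \textit{graded regular} if every homogeneous element belongs to such a pair. A rank function on $A_0$ is called \textit{$\lambda$-scaling} if
\begin{equation}
\rk(z^+z)=\lambda^n\rk(zz^+)\label{scaling}
\end{equation}
for every homogeneous pair of degree $n$.

\bigskip

\textbf{Convention}: Throughout, $K$ is a field and $A$ is a unital graded regular $K$-algebra with a $\lambda$-scaling rank function, where $\lambda>1$. We put $h=\lambda/(\lambda-1)$. Modules are right modules.

\section{The Completion of a Graded Regular Algebra}

In this section we construct the completion and describe its principal right ideals by their constant terms. For $a\in A$, with homogeneous components $a_n$, put
\[
\rho(a)=\min\{\rk(e):e=e^2\in A_0,\ ae=a\}.
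\]
The right annihilator of $a$ in $A_0$ is the finite intersection $\bigcap(1-a_n^+a_n)A_0$. It is therefore of the form $(1-e)A_0$, and the minimum is attained at this $e$. It follows that $\rho(a-b)$ is a metric, that $\rho=\rk$ on $A_0$, and that $\rho(z)=\rk(z^+z)$ for homogeneous $z$.

\begin{lemma}
For $a,b\in A$ and $z\in A_n$,
\begin{equation}
\rho(a_n)\leq\rho(a),\qquad\rho(ab)\leq\rho(b),\qquad\rho(az)\leq\lambda^n\rho(a).\label{rho}
\end{equation}
The completion $\widehat{A}$ of $A$ is a $K$-algebra with continuous multiplication.
\end{lemma}

\begin{proof}
The first two inequalities are clear. Let $a=ae$ with $\rk(e)=\rho(a)$, and put $y=ez$. Then $\rho(az)\leq\rho(y)=\lambda^n\rk(yy^+)\leq\lambda^n\rk(e)$. Hence right multiplication by a fixed element of $A$ is Lipschitz. For any $c\in A$,
\[
\rho(ab-\tilde{a}\tilde{b})\leq\rho(b-c)+\rho((a-\tilde{a})c)+\rho(c-\tilde{b}).
\]
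So products of Cauchy sequences are Cauchy, and the multiplication extends continuously.
\end{proof}

Write $Q=\widehat{A}$. Let $R_n$ be the closure of $A_n$ in $Q$, and put $R=\bigoplus R_n$. Then $M=R_0$ is the rank completion of $A_0$. By continuity, every $x\in Q$ has components $x_n\in R_n$, and (\ref{rho}) holds for $a,b\in Q$ and $z\in R_n$.

\begin{lemma}
\label{module}
(1) For $x\in Q$ and $\eps>0$, there are $a\in A$ and an idempotent $f\in M$ with $xf=af$ and $\rk(1-f)<\eps$. An element of $Q$ is determined by its components.

(2) The module $Q_M$ is nonsingular, and $\rho(x)=\dim xM$.

(3) An $M$-submodule of $Q$ is closed if and only if it is injective. Finite sums of closed submodules are closed, and so are their images under $M$-linear maps into $Q$.

(4) Every right ideal of $Q$ is essential in its closure.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\rho(x)=\inf\{\rk(1-f):f=f^2\in M,\ xf=0\}.\label{inf}
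\end{equation}
The inequality $\leq$ follows from (\ref{rho}). For the other, write $x=\sum b_k$ with $b_k\in A$ and $\sum\rho(b_k)<\rho(x)+\eps$, and apply (M2) to the annihilators of the $b_k$.

Applying (\ref{inf}) to $x-a$ gives the first part of (1). The element $xf=af$ is the finite sum of its components $x_nf$. So if all $x_n$ vanish, then $\rho(x)<\eps$ for every $\eps$. Similarly, if $x\neq0$ lies in the closure of a right ideal $I$, then $0\neq xf=yf$ for suitable $y\in I$ and $f$. This proves (4).

By (M1) and (\ref{inf}), $Q_M$ is nonsingular. By (M3) the annihilator of $x$ in $M$ is then principal, and (2) follows.

By (2), an $M$-linear map between submodules of $Q$ does not increase $\rho$. Let $N$ be closed. A homomorphism from an essential right ideal of $M$ into $N$ extends by continuity to $M$, so $N$ is injective. Conversely, an injective submodule is the kernel of a projection of $Q_M$, and so is closed. In particular the kernel of an $M$-linear map $N\rightarrow Q$ is a summand of $N$, so the image is injective. Likewise $N_1\cap N_2$ is a summand of $N_2$ when $N_1,N_2$ are closed, so $N_1+N_2$ is injective.
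\end{proof}

Put
\[
H_k=\{x\in Q:x_n=0\text{ for all }n>k\},\qquad H=H_0.
\]
Since $\rho\leq\lambda^n$ on $R_n$, every $x\in H_k$ is the sum of the convergent series $\sum_{n\leq k}x_n$, and $\rho(x)\leq h\lambda^k$. Thus $H_kH_l\subseteq H_{k+l}$, and the constant term $x\mapsto x_0$ is a ring homomorphism $H\rightarrow M$. By the geometric series, the elements of $1+H_{-1}$ are units of $H$.

For a closed right ideal $I$ of $Q$, define
\[
\ell(I)=\{x_0:x\in I\cap H\},\qquad d(I)=\dim\ell(I).
\]
By Lemma \ref{module}(3), $\ell(I)$ is a principal right ideal of $M$. Note that $\ell(uI)=\ell(I)$ for $u\in1+H_{-1}$, and that $\ell(eQ)=eM$ for an idempotent $e\in M$.

\begin{proposition}
\label{beurling}
Let $J_1\subseteq\cdots\subseteq J_m$ be closed right ideals of $Q$. Choose orthogonal idempotents $g_1,\ldots,g_m\in M$ such that $e_i=g_1+\cdots+g_i$ generates $\ell(J_i)$. Then there is $u\in1+H_{-1}$ with $J_i=ue_iQ$ for all $i$.
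\end{proposition}

\begin{proof}
Take $w_i\in J_i\cap H$ with constant term $g_i$, and put $u=\sum w_ig_i+1-e_m$. The right ideal $I=u^{-1}J_i$ contains $e_iQ$, and $\ell(I)=e_iM$. Suppose $I\neq e_iQ$. Then $I$ contains a non-zero $x=(1-e_i)x$.

By Lemma \ref{module}(1), we have $xf=af\neq0$ for some $a\in A$ and some idempotent $f\in M$. Let $n$ be the largest integer with $a_nf\neq0$. Put $b=a_n^+a_nf\in M$, and choose $c\in M$ with $bcb=b$. The element $xfca_n^+$ lies in $I\cap(1-e_i)H$ and has constant term $y=a_nbca_n^+$. So $y\in e_iM\cap(1-e_i)M=0$. But $ya_nf=a_nbcb=a_nf\neq0$, a contradiction.
\end{proof}

\begin{theorem}
\label{selfinj}
The ring $Q=\widehat{A}$ is regular and right self-injective. Its closed right ideals are exactly its principal right ideals.
\end{theorem}

\begin{proof}
Principal right ideals are closed by Lemma \ref{module}(3), and closed right ideals are summands of $Q_Q$ by Proposition \ref{beurling}. Hence $Q$ is regular. A homomorphism from a right ideal $I$ into $Q$ does not increase $\rho$, so it extends to a homomorphism on the closure of $I$. This closure is a summand, and Baer's criterion applies.
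\end{proof}

We record some computations for later use.

\begin{lemma}
\label{compute}
(1) The ring $R$ is graded regular and satisfies (\ref{scaling}).

(2) Let $v_1,\ldots,v_m\in H$ have idempotent constant terms $q_j$, with $v_j=v_jq_j$. If the sum $\sum q_jM$ is direct, then $\ell(\sum v_jQ)=\sum q_jM$.

(3) If $(z,z^+)$ is a homogeneous pair of degree $n$ in $R$ and $I\subseteq z^+zQ$ is a principal right ideal, then $d(zI)=\lambda^{-n}d(I)$.

(4) For an idempotent $g\in M$, we have $\dim gH_k\leq h\lambda^k\rk(g)$. If $I\subseteq gQ$ is a principal right ideal, then
\[
\dim\big(gH/(I\cap H)\big)\leq h\,(\rk(g)-d(I)).
\]
\end{lemma}

\begin{proof}
(1) If $z\in R_n$ and $zxz=z$, then $zx_{-n}z=z$. For a homogeneous pair, (\ref{rho}) gives $\rk(zz^+)\leq\lambda^{-n}\rho(z)\leq\lambda^{-n}\rk(z^+z)$. Exchanging $z$ and $z^+$ gives equality.

(2) Choose orthogonal idempotents $f_j$ with $f_jM=q_jM$, and let $f$ be their sum. Then $u=\sum v_jf_j+1-f$ lies in $1+H_{-1}$, and $\sum v_jQ=ufQ$.

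(3) Write $I=ueQ$ as in Proposition \ref{beurling}, with $e\leq z^+z$. Then $zI=vQ$ for $v=zuez^+$, and (2) gives $\ell(zI)=zez^+M$. Now apply (\ref{scaling}) to the pair $(ze,ez^+)$.

(4) A finitely generated submodule of $gR_n$ has the form $\bigoplus z_iM$, and its dimension is $\sum\rk(z_i^+z_i)=\lambda^n\sum\rk(z_iz_i^+)$. We claim that the right ideals $z_iz_i^+M\subseteq gM$ are independent. Suppose $\sum x_i=0$ with $x_i\in z_iz_i^+M$. Since $x_iR_n\subseteq z_iM$, each $x_iR_n$ is zero. Choosing $y\in M$ with $x_iyx_i=x_i$, we get $x_i=x_i(yz_i)z_i^+x_i=0$. Hence $\dim gR_n\leq\lambda^n\rk(g)$.

The first bound follows, because $\bigoplus_{n\leq k}gR_n$ is essential in $gH_k$ by Lemma \ref{module}(1). For the second, Proposition \ref{beurling} applied to $I\subseteq gQ$ gives $gH/(I\cap H)\cong(g-e)H$, where $e\leq g$ generates $\ell(I)$.
\end{proof}

\section{A Radon--Nikodym Theorem}

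Let $A'$ be a second algebra as in the Convention, with a $\lambda'$-scaling rank function, and suppose that $\widehat{A}$ and $\widehat{A'}$ are isomorphic rings. In this section and the next we identify both with $Q$, and we use primes for the objects $M',H',\rk',d',\ldots$ which come from $A'$. We show that a principal right ideal can be cut into subquotients on most of which $d$ and $d'$ are nearly proportional.

\begin{definition}
A \textit{coupling} is a triple $\pi=(g,g',\varphi)$, where $g\in M$ and $g'\in M'$ are non-zero idempotents and $\varphi:gQ\rightarrow g'Q$ is an isomorphism of $Q$-modules. A \textit{chain} $\cC$ in $\pi$ is a sequence $0=J_0\subsetneq J_1\subsetneq\cdots\subsetneq J_m=gQ$ of principal right ideals.
\end{definition}

By Proposition \ref{beurling}, every non-zero idempotent of $M$ or of $M'$ occurs in a coupling. Given a chain, apply that proposition to the $J_i$ in the first structure and to the $\varphi J_i$ in the second. We obtain orthogonal decompositions $g=\sum g_i$ and $g'=\sum g_i'$ into non-zero idempotents, unique up to equivalence, and isomorphisms
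\[
\varphi_i:g_iQ\cong J_i/J_{i-1}\cong\varphi J_i/\varphi J_{i-1}\cong g_i'Q.
\]
We call the couplings $\pi_i=(g_i,g_i',\varphi_i)$ the \textit{pieces} of $\cC$, and the numbers
\[
p_i=\rk(g_i)/\rk(g),\qquad p_i'=\rk'(g_i')/\rk'(g')
\]
its \textit{proportions}.

The principal right ideals between $J_{i-1}$ and $J_i$ are the $u(e_{i-1}Q\oplus I)$ with $I\subseteq g_iQ$ principal, and $\ell$ takes the value $e_{i-1}M\oplus\ell(I)$ on them. The same holds in the second structure. So refining $\cC$ amounts to choosing a chain $\cC_i$ in each $\pi_i$. The idempotents of the refinement are those of the $\cC_i$, up to equivalence, and proportions multiply. Define
\[
\delta(\pi)=\sup_{\cC}\sum_i|p_i-p_i'|,\qquad\delta(\pi,\cC)=\sum_ip_i'\,\delta(\pi_i).
\]

The first lemma says that absolute continuity is automatic.

\begin{lemma}
\label{abscont}
For a coupling $\pi$ and $\eps>0$ there is $\eta>0$ such that, for every chain in $\pi$ and every set $S$ of indices, $\sum_{i\in S}p_i<\eta$ implies $\sum_{i\in S}p_i'<\eps$.
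\end{lemma}

\begin{proof}
We first claim that, for principal right ideals $I_k\subseteq gQ$,
\begin{equation}
d(I_k)\rightarrow\rk(g)\quad\text{implies}\quad d'(\varphi I_k)\rightarrow\rk'(g').\label{cont}
\end{equation}
By passing to subsequences, we may assume $\sum_k(\rk(g)-d(I_k))<\infty$. By Lemma \ref{compute}(4), the codimension of $I_k\cap M$ in $gM$ is at most $h(\rk(g)-d(I_k))$. By (M2), $\bigcap_{k\geq n}(I_k\cap M)=f_nM$ for idempotents $f_n\leq g$ which converge to $g$. So the right ideal $Y=\bigcup f_nQ$ is essential in $gQ$, by Lemma \ref{module}(4).

Then $\varphi Y$ is essential in $g'Q$. Its $\rho'$-closure is a summand, and hence equals $g'Q$. By (\ref{inf}) there are $n$, an element $y\in\varphi(f_nQ)$ and an idempotent $f\in M'$ with $g'f=yf$ and $\rk'(1-f)$ as small as we please. For $k\geq n$ we have $g'f\in\varphi I_k$, so $d'(\varphi I_k)\geq\rk'(g')-\rk'(1-f)$. This proves (\ref{cont}).

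Now take a chain and a set $S$. With $u$ as in Proposition \ref{beurling}, put $I=u(\sum_{i\notin S}g_i)Q$. Then $d(I)=(1-\sum_Sp_i)\rk(g)$, and $J_i\cap I=J_{i-1}\cap I$ for $i\in S$. Consider the closed $M'$-modules $N_i=\varphi J_i\cap H'$ and $N=\varphi I\cap H'$. For $i\in S$,
\[
(N_i+N)/(N_{i-1}+N)\cong N_i/N_{i-1}\cong g_i'H',
\]
and this has dimension at least $\rk'(g_i')$. All the inclusions split, by Lemma \ref{module}(3). Hence
\[
\sum_{i\in S}\rk'(g_i')\leq\dim{}'(g'H'/N)\leq h'\,(\rk'(g')-d'(\varphi I)).
\]
The lemma now follows from (\ref{cont}).
\end{proof}

\begin{theorem}
\label{RN}
In every coupling $\pi$ there are chains $\cC$ with $\delta(\pi,\cC)$ arbitrarily small.
\end{theorem}

\begin{proof}
For a chain $\cC$, put $B(\cC)=\sum\sqrt{p_ip_i'}$. Factoring $p_i-p_i'$ as a difference of squares and using the Cauchy--Schwarz inequality gives $\sum|p_i-p_i'|\leq2\sqrt{1-B(\cC)^2}$. Therefore
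\begin{equation}
B(\cC)\leq1-\tfrac18\Big(\sum|p_i-p_i'|\Big)^2.\label{hell}
\end{equation}
Given $\eps$, take $\eta$ from Lemma \ref{abscont}. Choose $\cC$ such that $B(\cC)$ is within $\eps\sqrt{\eta}$ of the infimum of $B$ over all chains in $\pi$. On the refinement of $\cC$ by chains $\cC_i$, the value of $B$ is $\sum\sqrt{p_ip_i'}\,B(\cC_i)$. Applying (\ref{hell}) to the $\cC_i$ and taking suprema, we obtain
\[
\sum_i\sqrt{p_ip_i'}\,\delta(\pi_i)^2\leq8\eps\sqrt{\eta}.
\]
Let $S=\{i:p_i<\eta p_i'\}$. Then $\sum_Sp_i<\eta$, and so $\sum_Sp_i'<\eps$. For $i\notin S$ we have $p_i'\leq\sqrt{p_ip_i'/\eta}$. Since $\delta(\pi_i)\leq2$, it follows that $\sum p_i'\delta(\pi_i)^2\leq4\eps+8\eps$. Hence $\delta(\pi,\cC)\leq\sqrt{12\eps}$.
\end{proof}

We also need a form of the theorem on elementary divisors. It involves only the first structure.

\begin{lemma}
\label{divisors}
Let $g,\tilde{g}\in M$ be idempotents, let $\zeta:gQ\rightarrow\tilde{g}Q$ be an isomorphism and let $\eps>0$. There are an integer $m$, principal right ideals $0=J_{-m-1}\subseteq\cdots\subseteq J_m\subseteq gQ$ with $d(J_m)>\rk(g)-\eps$, and homogeneous pairs $(z_j,z_j^+)$ of degree $j$ in $R$, such that for $|j|\leq m$
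\[
\ell(J_j)=\ell(J_{j-1})\oplus z_j^+z_jM,\qquad\ell(\zeta J_j)=\ell(\zeta J_{j-1})\oplus z_jz_j^+M.
\]
\end{lemma}

\begin{proof}
Let $N_j=\{x\in gH:\zeta x\in H_j\}$. This is a closed $M$-module, so its constant terms form a principal right ideal $P_j\subseteq gM$. The $P_j$ increase with $j$. Since $N_j$ embeds in $H_j$, we have $\dim P_j\rightarrow0$ as $j\rightarrow-\infty$. By Lemma \ref{module}(1) there are idempotents $f$ of rank close to $1$ with $\zeta(g)f\in R$, and then $gf\in N_j$ for large $j$. So $\dim P_j\rightarrow\rk(g)$ as $j\rightarrow\infty$.

Fix $m$ with $\dim P_m-\dim P_{-m-1}>\rk(g)-\eps$. For $|j|\leq m$, choose an idempotent $e_j$ with $P_j=P_{j-1}\oplus e_jM$, and choose $w_j=w_je_j\in N_j$ with constant term $e_j$. Let $z_j=z_je_j$ be the component of $\zeta w_j$ in degree $j$.

We claim that $\sum z_jb_j=0$ with $b_j\in e_jR$ forces every $b_j$ to vanish. Otherwise there is a non-trivial homogeneous relation of this kind. Let $k$ be the least index with $b_k\neq0$. After multiplying on the right by $b_k^+$, we may assume $b_j\in e_jR_{k-j}$ for all $j$. Then $x=\sum w_jb_j$ lies in $gH$ and has constant term $b_k$. Also $\zeta x\in H_k$, and its component in degree $k$ is $\sum z_jb_j=0$. Thus $x\in N_{k-1}$, and $b_k\in P_{k-1}\cap e_kM=0$. This proves the claim.

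Choose $z_j^+\in e_jR_{-j}$ forming a homogeneous pair with $z_j$. By the claim, $z_j^+z_j=e_j$ and the right ideals $z_jz_j^+M$ are independent. The element $v_j=\zeta(w_j)z_j^+\in H$ generates $\zeta(w_j)Q$, has constant term $z_jz_j^+$, and satisfies $v_j=v_jz_jz_j^+$. Put $J_j=w_{-m}Q+\cdots+w_jQ$, and apply Lemma \ref{compute}(2) to the $w_j$ and to the $v_j$.
\end{proof}

\section{The Flow of Weights}

We now attach to $A$ an ordered vector space with an action of $\mathbb{R}$. Its definition uses the grading and the rank function. The main theorem says that it depends only on the ring $\widehat{A}$.

\begin{definition}
Let $\cF(A)$ be the space of real functions $F(g,s)$, defined for non-zero idempotents $g\in M$ and real $s>0$, with the following properties.

(F1) For some constant $C$, we have $|F(g,s)|\leq C$ and $|F(g,s)-F(g,t)|\leq C|\log(s/t)|$ for all $g,s,t$.

(F2) $F(z^+z,s)=F(zz^+,s)$ for every non-zero homogeneous pair in $R$.

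(F3) If $g$ is a sum of non-zero orthogonal idempotents $g_1,\ldots,g_m$ and $p_i=\rk(g_i)/\rk(g)$, then $F(g,s)=\sum p_iF(g_i,p_is)$.

The \textit{flow of weights} of $A$ is the space $\cF(A)$ with the pointwise order, the order unit $1$, and the action $(\theta_tF)(g,s)=F(g,e^ts)$ of $\mathbb{R}$.
\end{definition}

Fix $F\in\cF(A)$, with constant $C$. For a chain $\cC$ in a coupling $\pi$, put
\[
F(\pi,\cC,s)=\sum_ip_i'\,F(g_i,p_i's).
\]
By (F2) this does not depend on the choice of the $g_i$. If $\cD$ is the refinement of $\cC$ by chains $\cC_i$, then
\begin{equation}
F(\pi,\cD,s)=\sum_ip_i'\,F(\pi_i,\cC_i,p_i's),\qquad\delta(\pi,\cD)=\sum_ip_i'\,\delta(\pi_i,\cC_i).\label{concat}
\end{equation}
By (F1), the function $p\mapsto pF(g_i,ps)$ is Lipschitz with constant $2C$. So (F3) gives $|F(\pi,\cC,s)-F(g,s)|\leq2C\delta(\pi)$. Applying this to each piece in (\ref{concat}), we get
\begin{equation}
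|F(\pi,\cD,s)-F(\pi,\cC,s)|\leq2C\delta(\pi,\cC)\quad\text{whenever }\cD\text{ refines }\cC.\label{stable}
\end{equation}

\begin{lemma}
\label{compare}
Let $\cC$ and $\tilde{\cC}$ be chains in couplings $\pi=(g,g',\varphi)$ and $\tilde{\pi}=(\tilde{g},g',\tilde{\varphi})$ with the same idempotent $g'$. Then
\[
|F(\pi,\cC,s)-F(\tilde{\pi},\tilde{\cC},s)|\leq2C\big(\delta(\pi,\cC)+\delta(\tilde{\pi},\tilde{\cC})\big).
\]
\end{lemma}

\begin{proof}
The two chains give decompositions $g'=\sum g_i'=\sum\tilde{g}_j'$. By refinement in the regular ring $M'$ (\cite{G}, Theorem 2.8), there are orthogonal decompositions $g_i'=\sum_ja_{ij}$ and $\tilde{g}_j'=\sum_ib_{ij}$ with $a_{ij}$ equivalent to $b_{ij}$. Refine the pieces of $\cC$ and $\tilde{\cC}$ using the partial sums of these decompositions, omitting zero terms. The pieces of the two refinements are then matched in pairs
\[
\sigma=(e,a,\psi),\qquad\tilde{\sigma}=(\tilde{e},b,\tilde{\psi}),
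\]
where $a=y^+y$ and $b=yy^+$ for a homogeneous pair $(y,y^+)$ in $M'$. Matched pieces have the same primed proportion.

Fix $\eps>0$ and a matched pair. Apply Lemma \ref{divisors} to $\zeta=\tilde{\psi}^{-1}y\psi:eQ\rightarrow\tilde{e}Q$. Append $eQ$ to the resulting sequence and delete repetitions. This gives a chain $\mathcal{E}$ in $\sigma$ and a chain $\zeta\mathcal{E}$ in $\tilde{\sigma}$. By Lemma \ref{compute}(3), applied to $y$ in the second structure, the two chains have the same primed proportions. By (F2), the sums $F(\sigma,\mathcal{E},t)$ and $F(\tilde{\sigma},\zeta\mathcal{E},t)$ agree term by term, except possibly at the appended step. By Lemmas \ref{divisors} and \ref{abscont}, we can make the primed proportion of that step less than $\eps$. The two sums then differ by at most $2C\eps$, for all $t>0$.

Doing this for every matched pair and using (\ref{concat}), we obtain refinements $\cD$ of $\cC$ and $\tilde{\cD}$ of $\tilde{\cC}$ with $|F(\pi,\cD,s)-F(\tilde{\pi},\tilde{\cD},s)|\leq2C\eps$. Apply (\ref{stable}) and let $\eps\rightarrow0$.
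\end{proof}

\begin{theorem}
\label{main}
Every ring isomorphism $\widehat{A}\cong\widehat{A'}$ induces a linear order isomorphism $\cF(A)\rightarrow\cF(A')$ which preserves $1$ and commutes with the actions of $\mathbb{R}$.
\end{theorem}

\begin{proof}
Let $F\in\cF(A)$ and let $g'\in M'$ be a non-zero idempotent. By Theorem \ref{RN} and Lemma \ref{compare}, there is a unique number $F'(g',s)$ such that
\begin{equation}
|F'(g',s)-F(\pi,\cC,s)|\leq2C\delta(\pi,\cC)\label{define}
\end{equation}
for all couplings $\pi=(g,g',\varphi)$ and all chains $\cC$ in $\pi$.

We check that $F'\in\cF(A')$. Each $F(\pi,\cC,\cdot)$ satisfies the bounds in (F1) with the constant $C$, and hence so does $F'$. For (F2), let $(z,z^+)$ be a non-zero homogeneous pair in $R'$ and let $(g,z^+z,\varphi)$ be a coupling. By Lemma \ref{compute}(3), every chain has the same proportions in this coupling as in $(g,zz^+,z\varphi)$. So (\ref{define}) assigns the same value to $z^+z$ and to $zz^+$. For (F3), let $g'=\sum g_i'$. In a coupling $(g,g',\varphi)$, take the chain $J_i=\varphi^{-1}((g_1'+\cdots+g_i')Q)$, and choose chains $\cC_i$ in its pieces with $\delta(\pi_i,\cC_i)\rightarrow0$. In the limit, (\ref{concat}) gives $F'(g',s)=\sum p_i'F'(g_i',p_i's)$.

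The map $F\mapsto F'$ is linear and positive, preserves $1$ and commutes with $\theta_t$. Exchanging $A$ and $A'$ gives a map $G\mapsto G^{\circ}$ in the opposite direction with the same properties. We show that the two are mutually inverse.

Take a coupling $\pi=(g,g',\varphi)$. By Theorem \ref{RN} with the roles exchanged, there is a chain with $\sum p_i\delta(\pi_i)<\eps$. By the definition of $(F')^{\circ}$,
\[
\Big|(F')^{\circ}(g,s)-\sum p_iF'(g_i',p_is)\Big|\leq2C\eps.
\]
Applying (\ref{define}) to the one-step chain in $\pi_i$ gives $|F'(g_i',p_is)-F(g_i,p_is)|\leq2C\delta(\pi_i)$. By (F3), $|(F')^{\circ}(g,s)-F(g,s)|\leq4C\eps$. Thus $(F')^{\circ}=F$, and by symmetry $(G^{\circ})'=G$.
\end{proof}

To compute the flow, call a real function $\tau$ on the idempotents of $M$ a \textit{bounded trace} if it is additive on orthogonal idempotents, constant on equivalence classes, and satisfies $|\tau|\leq C\rk$ for some $C$. Then $\tau+C\rk$ determines a multiple of a pseudo-rank function on $M$. This function is at most $2C\rk$, and so it is continuous. For $F\in\cF(A)$ and $t\in\mathbb{R}$, put
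\[
\tau_t(g)=\rk(g)\,F(g,e^{-t}\rk(g)),\qquad\tau_t(0)=0.
\]
Conditions (F1)--(F3) say exactly that the $\tau_t$ are bounded traces which satisfy
\begin{equation}
|\tau_t|\leq C\rk,\qquad|\tau_t-\tau_{t'}|\leq C|t-t'|\rk,\qquad\tau_t(z^+z)=\lambda^n\tau_{t-n\log\lambda}(zz^+),\label{traces}
\end{equation}
the last for all homogeneous pairs of degree $n$ in $R$.

\begin{corollary}
Suppose that $M$ is simple, and that the integers $n$ with $A_n\neq0$ generate $k\mathbb{Z}$, where $k\geq1$. Among such algebras, the number $\lambda^k$ depends only on the ring $\widehat{A}$.
\end{corollary}

\begin{proof}
The simple ring $M$ has a unique rank function, so $\tau_t=f(t)\rk$. By (\ref{traces}), $\cF(A)$ is the space of Lipschitz functions $f$ of period $k\log\lambda$. Hence $\theta_t$ is the identity exactly when $t\in(k\log\lambda)\mathbb{Z}$.
\end{proof}

\section{Classification of the Completed Leavitt Path Algebras}

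In this section we show that, for Leavitt path algebras of ergodic weighted graphs of type III, the flow of weights is a complete invariant.

\begin{definition}
A \textit{weighted graph} $(E,\xi)$ consists of a countable row-finite graph $E$, a finite set $U$ of vertices, a number $\lambda>1$ and a function $\xi:E^0\rightarrow(0,\infty)$ such that
\[
\sum_{v\in U}\xi(v)=1,\qquad\lambda\,\xi(v)=\sum_{s(e)=v}\xi(r(e))\quad\text{for all }v\in E^0.
\]
\end{definition}

Put $1_U=\sum_{v\in U}v$ and $A=1_UL_K(E)1_U$. This algebra is graded regular by \cite{H}. For paths $\alpha$ starting in $U$, the formula
\[
\rk(\alpha\alpha^*)=\lambda^{-|\alpha|}\xi(r(\alpha))
\]
defines a rank function on the ultramatricial algebra $A_0$. For large $m$, an element $z\in A_n$ is a combination of monomials $\alpha\beta^*$ with $|\alpha|=m+n$ and $|\beta|=m$. Thus $z$ is a family of rectangular matrices, one for each vertex $w=r(\alpha)=r(\beta)$. If these matrices have ranks $k_w$, then
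\begin{equation}
\rk(z^+z)=\sum_wk_w\lambda^{-m}\xi(w),\qquad\rk(zz^+)=\sum_wk_w\lambda^{-m-n}\xi(w).\label{blocks}
\end{equation}
So $\rk$ is $\lambda$-scaling. We write $\widehat{L}_K(E,\xi)$ for $Q=\widehat{A}$.

The space $X$ of infinite paths starting in $U$ carries a probability measure $\nu$ which gives the cylinder of $\alpha$ the mass $\rk(\alpha\alpha^*)$. There are only countably many rational paths, and each has measure zero because $\lambda>1$. We discard them. Let $\cR$ be tail-equivalence on $X$. As in \cite{HR}, the degree $\deg(\alpha x,\beta x)=|\alpha|-|\beta|$ is well defined, and each class $[x]$ is a homogeneous basis of $1_UV_{[x]}$, where $V_{[x]}$ is the graded Chen module.

A \textit{partial map} is a Borel bijection between Borel subsets of $X$ whose graph lies in $\cR$. A partial map of constant degree $n$ multiplies $\nu$ by $\lambda^{-n}$. The \textit{associated flow} of $\cR$ is the action of $\mathbb{R}$ by translation in $t$ on the algebra $\mathcal{W}$ of real functions $f\in L^{\infty}(X\times\mathbb{R})$ with
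\begin{equation}
f(y,t-n\log\lambda)=f(x,t)\quad\text{whenever }\deg(y,x)=n.\label{maharam}
\end{equation}
An \textit{orbit equivalence} is an isomorphism of measure spaces which preserves null sets and carries one relation onto the other, modulo null sets.

We use two published results. By \cite{DJK}, $\cR$ is hyperfinite: it is the increasing union of Borel equivalence relations $\cR_n$ whose classes have at most $n$ elements. By Krieger's theorem \cite{Kr}, two ergodic hyperfinite nonsingular relations of type III are orbit equivalent if and only if their associated flows are isomorphic, and this holds if and only if their von Neumann algebras are isomorphic.

Partial maps define elements of $Q$, as follows. A finite disjoint union $Z$ of cylinders gives an idempotent $[Z]=\sum\alpha\alpha^*$, and $\rho([Z]-[Z'])=\nu(Z\triangle Z')$. By continuity, $[Z]\in M$ is defined for every Borel set $Z$. The domain of a partial map $\sigma$ is a countable disjoint union of Borel sets $Z_i$ on which $\sigma(\beta_ix)=\alpha_ix$. Put
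\[
[\sigma]=\sum_i\alpha_i\beta_i^*[Z_i].
\]
The series converges because $\sum\nu(Z_i)\leq1$. If two substitutions $\beta x\mapsto\alpha x$ agree at an irrational path, then one of them is obtained from the other by extending $\alpha$ and $\beta$ by the same path. So $[\sigma]$ is well defined. By continuity, $\sigma\mapsto[\sigma]$ is multiplicative, and it is additive on disjoint unions.

\begin{proposition}
\label{identify}
The space $\cF(A)$ is isomorphic, as an ordered space with unit and with an action of $\mathbb{R}$, to the space of those $f\in\mathcal{W}$ which are Lipschitz in $t$ for the $L^{\infty}$-norm. It determines the associated flow of $\cR$ up to isomorphism.
\end{proposition}

\begin{proof}
By continuity, a bounded trace $\tau$ is determined by its restriction to $A_0$, and hence by the signed measure $Z\mapsto\tau([Z])$. This measure has a bounded density, invariant under partial maps of degree $0$. Conversely, such a density defines compatible traces on the standard matricial subalgebras of $A_0$, and these extend to $M$ by continuity.

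Let $f(\cdot,t)$ be the density of $\tau_t$. The first two conditions in (\ref{traces}) say that $f$ is bounded and Lipschitz in $t$. For $z=\alpha\beta^*[Z]$, the third is (\ref{maharam}). Conversely, (\ref{maharam}) gives the third condition for $z\in A_n$, by the computation (\ref{blocks}) with $\tau_t$ in place of $\rk$. It then holds for $z\in R_n$ by continuity. Indeed, for a bounded trace $\tau\geq0$, the functions $\tau(z^+z)$ and $\tau(zz^+)$ of $z\in R_n$ are subadditive and are bounded by a multiple of $\rho(z)$. This proves the first statement.

Let $\Phi$ be a unital equivariant order isomorphism between the Lipschitz parts of $\mathcal{W}$ and $\mathcal{W}'$. It is isometric, so it commutes with convolution by every smooth compactly supported function $k$ on $\mathbb{R}$. Let $k_n\geq0$ be an approximate identity of such functions, and let $f\in\mathcal{W}$. Every weak$^*$ cluster point $f'$ of the bounded sequence $\Phi(k_n*f)$ satisfies $k*f'=\Phi(k*f)$ for all $k$, and this determines $f'$. So $f\mapsto f'$ is linear, positive, unital and equivariant, and the same construction for $\Phi^{-1}$ gives its inverse. It preserves indicator functions, as these are the extreme points of the order interval $[0,1]$. Hence it is an equivariant isomorphism of measure algebras.
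\end{proof}

The next proposition goes in the other direction. Its proof shows that the topology of $Q$ can be read from the Chen modules, without reference to degrees.

\begin{proposition}
\label{OE}
If the relations of two weighted graphs are orbit equivalent, then their completions are isomorphic as $K$-algebras.
\end{proposition}

\begin{proof}
Let $\cK$ be the algebra of Borel functions $\cR\rightarrow K$ which take finitely many values and are supported on some $\cR_n$. We work modulo null sets and multiply these functions as matrices. A \textit{tower} is a finite system of matrix units consisting of partial maps, and its \textit{levels} are the domains of these maps. Every finite subset of $\cK$ lies in the span of finitely many disjoint towers in $\cK$. Hence $\sigma\mapsto[\sigma]$ defines a homomorphism $\cK\rightarrow Q$, through which we regard $\rho$ as a function on $\cK$. The image is dense, since every partial map agrees outside a set of small measure with one whose graph lies in some $\cR_n$.

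Call a Borel set $Z$ \textit{free} for $a\in\cK$ if, for almost all $x$, the matrix $a$ is injective on the span of $Z\cap[x]$ in $V_{[x]}$. Let $\kappa(a)$ be the supremum of $\nu(Z)$ over the free sets. We claim that
\begin{equation}
\kappa(a)\leq\rho(a)\leq h\,\kappa(a).\label{kappa}
\end{equation}
If $Z$ is free, linear algebra in a common system of towers gives $b\in\cK$ with $ba[Z]=[Z]$. So $\nu(Z)\leq\rho(a)$, by (\ref{rho}).

For the second inequality, take disjoint towers whose span contains $a$, and split them into countably many towers whose matrix units have constant degree. In each of these, order the levels by decreasing measure. Select a level if the corresponding column of $a$ is not a combination of the earlier columns. The union $Z$ of all selected levels is free. Each column is a combination of selected columns whose levels have at least the same measure, and a matrix unit which does not decrease measure has degree at most $0$. Summing over the towers, we get $a=a[Z]y$ in $Q$ with $y\in H$. The sum converges because the towers are disjoint. By Lemma \ref{compute}(4),
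\[
\rho(a)=\dim aM\leq\dim[Z]H\leq h\,\nu(Z).
\]
This proves (\ref{kappa}).

Now identify the two relations by the orbit equivalence, and use the same $\cR_n$ for both. The algebra $\cK$ and the free sets are the same on both sides, and the measures $\nu$ and $\nu'$ are equivalent. Therefore $\kappa(a_k)\rightarrow0$ if and only if $\kappa'(a_k)\rightarrow0$. By (\ref{kappa}), $\rho$ and $\rho'$ have the same null sequences in $\cK$. So the identity of $\cK$ extends to an isomorphism of the completions.
\end{proof}

\begin{theorem}
\label{classification}
Let $(E,\xi)$ and $(E',\xi')$ be weighted graphs, with possibly different eigenvalues, whose relations $\cR$ and $\cR'$ are ergodic and of type III. For any field $K$, the following are equivalent:

(1) $\widehat{L}_K(E,\xi)$ and $\widehat{L}_K(E',\xi')$ are isomorphic as rings;

(2) They are isomorphic as $K$-algebras;

(3) The associated flows of $\cR$ and $\cR'$ are isomorphic;

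(4) $\cR$ and $\cR'$ are orbit equivalent;

(5) The von Neumann factors of $\cR$ and $\cR'$ are isomorphic.
\end{theorem}

\begin{proof}
Theorem \ref{main} and Proposition \ref{identify} give (1) $\Rightarrow$ (3). Conditions (3), (4) and (5) are equivalent by Krieger's theorem. Proposition \ref{OE} gives (4) $\Rightarrow$ (2), and (2) $\Rightarrow$ (1) is trivial.
\end{proof}

\section{Finite Graphs and Algebraic Powers Factors}

We finish by making the classification explicit in two cases. Let $\cR^0$ be the subrelation of $\cR$ formed by the pairs of degree $0$. Recall that a regular right self-injective ring is of \textit{type III} if it has no non-zero directly finite idempotents.

\begin{proposition}
\label{factor}
Suppose that $\cR$ is ergodic of type III, and that $\cR^0$ has finitely many ergodic components. Then every non-zero finitely generated projective $Q$-module is isomorphic to $Q$. The ring $Q$ is simple and of type III, and its center is $K$.
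\end{proposition}

\begin{proof}
Let $X_1,\ldots,X_p$ be the components. Each $[X_i]$ commutes with $A_0$, and so is central in $M$. By the proof of Proposition \ref{identify}, every bounded trace on $[X_i]M$ is a multiple of $\rk$. So $[X_i]M$ has no non-trivial central idempotents, and its principal right ideals are comparable (\cite{G}, Chapter 9).

Given a non-zero idempotent $g\in M$, choose $i$ and $Z\subseteq X_i$ with $0<\nu(Z)<\rk([X_i]g)$. Then $[Z]Q$ embeds in $gQ$. As $\cR$ is ergodic of type III, some partial map carries $X$ onto $Z$ modulo null sets, and so $Q\cong[Z]Q$. Injective modules which embed in each other are isomorphic \cite{Bu}, whence $gQ\cong Q$. By Proposition \ref{beurling}, every non-zero principal right ideal is isomorphic to $Q$. In particular $Q$ is simple and $Q\cong Q\oplus Q$. The assertions on projective modules and on the type follow.

Let $x$ be central. Its components are central, so each non-zero component is invertible. By (\ref{scaling}) this is possible only in degree $0$. Thus $x$ lies in the center of $M$. Each $[X_i]M$ is the completion of $A_0$ for a non-discrete extremal pseudo-rank function, and so has center $K$ (see \cite{AC}). Hence $x=\sum c_i[X_i]$ with $c_i\in K$. The central element $x-c_1$ is not invertible, and so it is zero.
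\end{proof}

Let $E$ be a finite strongly connected graph which has at least one edge and is not a single cycle. Its adjacency matrix $N$ has a Perron eigenvalue $\lambda_E>1$, with a positive eigenvector $\xi$ that is unique up to a scalar. Taking $U=E^0$ gives a canonical completion $\widehat{L}_K(E)$ of $L_K(E)$ itself. Let $p_E$ be the greatest common divisor of the lengths of the cycles in $E$.

\begin{theorem}
\label{finite}
Let $E$ and $E'$ be two such graphs, and let $K$ be any field. Then $\widehat{L}_K(E)$ is a simple regular right self-injective ring of type III with center $K$, and the following are equivalent:

(1) $\widehat{L}_K(E)$ and $\widehat{L}_K(E')$ are isomorphic as $K$-algebras;

(2) They are Morita equivalent as rings;

(3) $\lambda_E^{\,p_E}=\lambda_{E'}^{\,p_{E'}}$.
\end{theorem}

\begin{proof}
Write $\lambda=\lambda_E$ and $p=p_E$. The type of $\cR$ is well known (compare \cite{O}), and we recall the computation. A bounded trace has the form $\tau(\alpha\alpha^*)=\lambda^{-|\alpha|}\eta_{|\alpha|}(r(\alpha))$, where the vectors $\eta_n$ are uniformly bounded and $\eta_n=\lambda^{-1}N\eta_{n+1}$. By the Perron--Frobenius theorem, the powers of $(\lambda^{-1}N)^p$ converge to a projection onto the span of the restrictions of $\xi$ to the $p$ cyclic classes of vertices. So every $\eta_n$ lies in this span. It follows that the ergodic components of $\cR^0$ are the $p$ sets of paths starting in a given cyclic class.

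By (\ref{maharam}), a function in $\mathcal{W}$ is then determined by its restriction to one component, and this restriction is an arbitrary bounded measurable function of $t$ with period $p\log\lambda$. Thus the associated flow is translation on $\mathbb{R}/(p\log\lambda)\mathbb{Z}$, and $\cR$ is ergodic of type III$_{\lambda^{-p}}$. Proposition \ref{factor} gives the first assertion. It also shows that every ring Morita equivalent to $\widehat{L}_K(E)$ is isomorphic to it. The equivalences now follow from Theorem \ref{classification}.
\end{proof}

For example, the completions of the Leavitt algebras $L_K(1,n)$, $n\geq2$, are pairwise non-isomorphic. A single infinite graph gives all real values of the invariant.

\begin{corollary}
\label{powers}
For every field $K$ there is a family $Q_\lambda$, $1<\lambda<\infty$, of simple regular right self-injective rings of type III with center $K$, in each of which all non-zero idempotents are equivalent, such that $Q_\lambda$ and $Q_\mu$ are Morita equivalent only if $\lambda=\mu$.
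\end{corollary}

\begin{proof}
Let $E$ have vertices $v_k,w_k$ for $k\geq0$, and edges $v_k\rightarrow v_{k+1}$, $v_k\rightarrow w_k$ and $w_k\rightarrow v_{k+1}$. Given $\lambda>1$, put $c=\lambda^2/(\lambda+1)$ and
\[
U=\{v_0\},\qquad\xi(v_k)=c^k,\qquad\xi(w_k)=c^{k+1}/\lambda.
\]
Let $Q_\lambda=\widehat{L}_K(E,\xi)$. Recording which of the $w_k$ a path visits identifies $X$ with $\{0,1\}^{\mathbb{N}}$, and $\nu$ with the Bernoulli measure of weights $\lambda/(\lambda+1)$ and $1/(\lambda+1)$. The relation $\cR^0$ is generated by the finite permutations of coordinates, so it is ergodic by the Hewitt--Savage zero--one law. By (\ref{maharam}), the associated flow is translation on $\mathbb{R}/(\log\lambda)\mathbb{Z}$. Proposition \ref{factor} and Theorem \ref{classification} complete the proof.
\end{proof}

\end{document}
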